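\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.5cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{thmintro}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}{Question}

\newcommand\M{\widetilde M}
\newcommand\R{\mathbb R}
\newcommand\eps{\varepsilon}
\newcommand\flot{\phi^t}
\newcommand\Per{\mathcal P}
\newcommand\Conj{\mathrm{CCl}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\GL}{GL}

\title[Free homotopy classes in higher dimensions]{Counting free homotopy classes of periodic orbits of Anosov flows in higher dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Plante and Thurston asked in 1972 whether the periodic orbits of a codimension one Anosov flow represent exponentially many conjugacy classes. Barthelm\'e and Fenley proved this in dimension three. We prove it in every higher dimension for manifolds with linear fundamental group. For transitive flows of arbitrary codimension, we show that one linear representation whose image is not virtually solvable is enough. In codimension one, when the fundamental group is hyperbolic modulo a central subgroup, and more generally when it has a suitable acylindrical action, we also find the exact order of growth, $e^{ht}/t$, and show that the shortest representatives equidistribute. The question remains open without any hypothesis on the group.
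\end{abstract}

\maketitle

\section{Introduction}

A transitive Anosov flow with topological entropy $h$ has about $e^{ht}/t$ periodic orbits of period at most $t$, by the work of Margulis \cite{Margulis}, Bowen \cite{Bowen}, and Parry and Pollicott \cite{PP}. It is much less clear how many of these orbits the fundamental group can tell apart. Plante and Thurston \cite{PT} proved that the fundamental group has exponential growth when the flow has \emph{codimension one}, that is, when one of its strong foliations is one-dimensional. They then raised the following problem.

\begin{question}[Plante, Thurston \cite{PT}] \label{q}
For a codimension one Anosov flow, is the number of conjugacy classes represented by periodic orbits of period at most $t$ exponential in $t$?
\end{question}

Let us first recall what is known. The answer is yes for suspensions of toral automorphisms and for geodesic flows in negative curvature, where each class contains at most one oriented orbit. In general the difficulty is that a single class can contain infinitely many orbits. Barthelm\'e and Fenley \cite{BF} answered Question \ref{q} for all Anosov flows on $3$-manifolds. For transitive flows they also showed that the growth rate is $h$ and that the shortest representatives equidistribute. They bound the number of short orbits in each class, using chains of lozenges in the orbit plane and the geometry of the JSJ pieces. Neither tool is available in higher dimensions.

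When \cite{BF} was written, Verjovsky's conjecture predicted that every codimension one flow in dimension at least four is a suspension, which would have settled the question. Fenley, Mann and Potrie \cite{FMP} have since disproved the conjecture, with flows on circle bundles over hyperbolic $3$-manifolds, and Zhang \cite{Zhang} has used their flows to build new examples of higher codimension. So there is at present no classification from which an answer could be read. In higher codimension it is not even known whether a periodic orbit can be null-homotopic.

The goal of this article is to answer Question \ref{q} in all dimensions, under hypotheses on the fundamental group that require no such classification.

\subsection{Statement of results}

Let $\Per(t)$ be the set of primitive periodic orbits of period at most $t$, and let $\Conj(t)$ be the set of conjugacy classes of $\pi_1(M)$ that they represent. Orbits are oriented by the flow. Forgetting the orientation, as in \cite{BF}, changes $\sharp\Conj(t)$ by a factor of at most $2$. We say that $\Conj(t)$ \emph{grows exponentially} if
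\[
\liminf_{t\to+\infty}\frac1t\log\sharp\Conj(t)>0 .
\]

\begin{thmintro} \label{thm:PT}
Let $\flot$ be a codimension one Anosov flow on a closed manifold $M$ of dimension at least four. If $\pi_1(M)$ is linear over some field, then $\Conj(t)$ grows exponentially.
\end{thmintro}

The main case of this theorem needs neither a faithful representation nor an assumption on the codimension. Acylindrical actions are recalled in section \ref{sec:hyp}.

\begin{thmintro} \label{thm:general}
Let $\flot$ be a transitive Anosov flow, of any codimension, on a closed manifold $M$. Suppose that one of the following holds.
\begin{enumerate}
\item There is a representation $\pi_1(M)\to\GL_d(K)$, over some field $K$, whose image is not virtually solvable.
\item Some quotient of $\pi_1(M)$ has a non-elementary acylindrical action on a hyperbolic space, and some periodic orbit acts loxodromically.
\end{enumerate}
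Then $\Conj(t)$ grows exponentially.
\end{thmintro}

For instance, the first condition holds as soon as a finite index subgroup of $\pi_1(M)$ maps onto a non-abelian free group, or onto the fundamental group of a closed hyperbolic manifold.

Our last result extends the finer statements of \cite{BF} to all dimensions. We write $\mu_{BM}$ for the measure of maximal entropy, and $\delta_\alpha$ for the invariant probability measure on a periodic orbit $\alpha$.

\begin{thmintro} \label{thm:sharp}
Let $\flot$ be a transitive codimension one Anosov flow on a closed manifold $M$. Let $Z$ be a central subgroup of $\pi_1(M)$, possibly trivial. Suppose that $\pi_1(M)/Z$ has a non-elementary acylindrical action on a hyperbolic space, and that some periodic orbit acts loxodromically. Then there is $C>0$ such that, for $t$ large,
\[
\frac1C\,\frac{e^{ht}}{t}\ \le\ \sharp\Conj(t)\ \le\ C\,\frac{e^{ht}}{t}.
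\]
Moreover, if $\alpha_c$ is a shortest primitive orbit in the class $c$, then
\[
\lim_{t\to+\infty}\frac1{\sharp\Conj(t)}\sum_{c\in\Conj(t)}\delta_{\alpha_c}=\mu_{BM}.
\]
A loxodromic periodic orbit always exists if the action is proper, if the space is a simplicial tree, or if the flow is $\R$-covered.
\end{thmintro}

In particular, Theorem \ref{thm:sharp} applies when $\pi_1(M)/Z$ is a non-elementary hyperbolic group, and to every $\R$-covered flow for which $\pi_1(M)/Z$ is acylindrically hyperbolic.

We stress that Question \ref{q} is not settled here in full. What remains is the case of a non-linear fundamental group satisfying neither condition of Theorem \ref{thm:general}. We know no codimension one flow of this kind, but we cannot exclude one. Also, in Theorems \ref{thm:PT} and \ref{thm:general} we do not show that the growth rate is $h$. For explicit flows such as those of \cite{FMP}, the conclusions can also be checked from the construction. The point of the theorems is that no description of the flow is needed.

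Let us say a word about the method and its sources. We never describe a free homotopy class. We use instead the \emph{semigroup} formed by the loops that follow the flow, which generates $\pi_1(M)$ by an argument going back to Adachi \cite{Adachi}. Exponential conjugacy growth is known for linear groups that are not virtually solvable, by Breuillard, Cornulier, Lubotzky and Meiri \cite{BCLM}, and for acylindrically hyperbolic groups, by Hull and Osin \cite{HO}. These results count words in a symmetric generating set, and such words need not represent orbits. We therefore need versions for positive words.

In the linear case we count traces, as is done in \cite{BCLM}. The finite quotients used there are replaced by an elementary argument, which starts from Tits' construction of proximal elements \cite{Tits} and is in the spirit of the regularity estimates for random matrix products. In the hyperbolic case we adapt to semigroups the counting method of Coornaert and Knieper \cite{CK} and of Gekhtman and Yang \cite{GY}. The deduction of equidistribution from large deviations is the one used in \cite{BF}.

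\subsection{Structure of the paper}

In section \ref{sec:background} we recall the facts about Anosov flows that we use and define the return semigroup. Section \ref{sec:linear} counts conjugacy classes in subsemigroups of linear groups (Theorem \ref{thm:linear}). Section \ref{sec:hyp} does the same for acylindrical actions (Proposition \ref{prop:count}) and finds loxodromic orbits (Proposition \ref{prop:lox}). The three theorems are deduced in section \ref{sec:consequences}.

\section{Background and preliminary results} \label{sec:background}

\subsection{Generalities on Anosov flows}

Throughout, $M$ is closed and connected, $\Gamma=\pi_1(M)$ acts on $\M$ by deck transformations, and $\tilde\phi^t$ is the lifted flow. We use the local product structure and the specification property, together with the following standard results. In the first two, the flow is transitive.

\begin{enumerate}
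\item[(A1)] \emph{Closing} \cite{Bowen}. There are $\eps>0$, smaller than the injectivity radius, and $L\ge1$ with the following property. Suppose that $t_i\ge L$ and $d(\phi^{t_i}(x_i),x_{i+1})<\eps$ for $i\in\mathbb Z/k\mathbb Z$. Then the loop obtained by joining these orbit segments by shortest geodesics is freely homotopic to a closed orbit, possibly multiply covered, of length at most $\sum(t_i+1)$.

\item[(A2)] \emph{Counting} \cite{Bowen,PP,Kifer}. For $t$ large, $\sharp\Per(t)$ lies between two positive multiples of $e^{ht}/t$. The measure $\mu_{BM}$ has full support. For each weak$^*$ neighborhood $U$ of $\mu_{BM}$, there is $h'<h$ such that $O(e^{h't})$ orbits $\alpha\in\Per(t)$ have $\delta_\alpha\notin U$.

\item[(A3)] \emph{Codimension one} \cite{Verjovsky,Barbot}. Suppose that the flow has codimension one. Then no closed orbit is null-homotopic. In $\M$, a weak stable leaf and a weak unstable leaf share at most one orbit, and a small enough transverse disc meets each orbit at most once. If $\dim M\ge4$, the flow is transitive.

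\item[(A4)] \emph{Solvable groups} \cite{Plante,Matsumoto}. A codimension one flow on a manifold with solvable fundamental group is, up to a finite cover, orbit equivalent to the suspension of a hyperbolic toral automorphism.
\end{enumerate}

In codimension one we reverse time if necessary, so that the weak stable foliation has codimension one. The flow is \emph{$\R$-covered} if the leaf space of this foliation in $\M$ is homeomorphic to $\R$.

\subsection{The return semigroup}

Assume that the flow is transitive. Fix $p_0\in\M$ and let $B$ be the open ball of radius $\eps/2$ around $p_0$.

\begin{definition}
An element $\gamma\in\Gamma$ is a \emph{return of time} $t\ge L$ if $\tilde\phi^t(B)$ meets $\gamma B$. We write $S(t)$ for the set of products of returns of times $t_1,\dots,t_k$ with $k\ge1$ and $\sum(t_i+1)\le t$. The \emph{return semigroup} is $S=\bigcup_t S(t)$.
\end{definition}

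Clearly $S(t)S(t')\subset S(t+t')$, and the elements of $S(t)$ have word length $O(t)$. By (A1), each element of $S(t)$ is represented by a closed orbit of length at most $t$. This orbit covers a primitive one $O(t)$ times. So the number $N(t)$ of conjugacy classes meeting $S(t)$ satisfies, for some constant $C$,
\begin{equation} \label{eq:N}
N(t)\le Ct\,\sharp\Conj(t)
\qquad\text{and}\qquad
N(t)\le\sharp\Conj(t)+Ct\,\sharp\Per(t/2).
\end{equation}

The next lemma is a form of Adachi's theorem \cite{Adachi}. We include the proof.

\begin{lemma} \label{lem:generate}
The semigroup $S$ generates $\Gamma$ as a group.
\end{lemma}

\begin{proof}
Let $H$ be the subgroup generated by $S$. Let $\mathcal D\subset\M$ be the set of points whose forward and backward orbits both project to dense subsets of $M$. It is a dense, $\Gamma$-invariant set.

Take $z\in\mathcal D$. If its orbit visits $\gamma B$, and visits $\gamma'B$ at least $L$ units of time later, then $\gamma^{-1}\gamma'$ is a return. Any two visits can be compared in this way with a much later one. Hence all the $\gamma$ such that the orbit of $z$ meets $\gamma B$ lie in one coset $c(z)\in\Gamma/H$. We have $c(\gamma z)=\gamma c(z)$.

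Suppose that $z,z'\in\mathcal D$ are within the scale of the local product structure. There is a point $w$ whose orbit is forward asymptotic to that of $z$ and backward asymptotic to that of $z'$. Then $w\in\mathcal D$. At arbitrarily large times, the orbit of $z$ visits translates of the ball of radius $\eps/4$ around $p_0$. The orbit of $w$ eventually visits the corresponding translates of $B$, so $c(w)=c(z)$. In the same way, $c(w)=c(z')$.

As $\mathcal D$ is dense and $\M$ is connected, $c$ is constant. Its value is a coset fixed by all of $\Gamma$, so $H=\Gamma$.
\end{proof}

\section{Conjugacy classes in linear semigroups} \label{sec:linear}

This section is purely algebraic. Its goal is the following result.

\begin{theorem} \label{thm:linear}
Let $\Gamma$ be a finitely generated group and $S$ a subsemigroup that generates it as a group. Let $\rho\colon\Gamma\to\GL_d(K)$ be a representation whose image is not virtually solvable. Then there are $s_1,\dots,s_m\in S$, $c>0$ and $\lambda>1$ such that, for all $n\ge1$, the positive words of length $4n$ in the $s_i$ meet at least $c\lambda^n$ conjugacy classes of $\Gamma$.
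\end{theorem}

We first find elements of $S$ that act almost as operators of rank one. We then show that words in these elements rarely satisfy a given linear equation, and deduce that they have many different traces.

\subsection{Operators close to rank one}

We use two lemmas of Tits \cite[Lemmas 2.3 and 4.1]{Tits} about a finitely generated field $K_1$. First, only finitely many roots of unity have degree at most $d$ over $K_1$. Second, if $x\in K_1^*$ is not a root of unity, then $K_1$ embeds in a local field in which $|x|\ne1$.

For a vector $v$ and a linear form $\xi$, we write $v\otimes\xi$ for the operator $x\mapsto\xi(x)v$.

\begin{lemma} \label{lem:rankone}
There are a finite index subgroup $\Gamma_0<\Gamma$, a local field $k$, and a representation $\pi$ of $\Gamma_0$ on a $k$-vector space $V$ of dimension $m\ge2$, with the following property. There are bases $(v_i)$ of $V$ and $(\xi_i)$ of $V^*$, with $\xi_j(v_i)\neq0$ for all $i,j$, a scalar $\mu\in k^*$, and elements $a,g_i,h_i\in S\cap\Gamma_0$, such that
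\[
\lim_{N\to+\infty}\mu^{-N}\pi(g_ia^Nh_i)=v_i\otimes\xi_i,\qquad 1\le i\le m.
\]
\end{lemma}

\begin{proof}
Let $\mathbf H$ be the Zariski closure of $\rho(\Gamma)$ over an algebraic closure of $K$, and let $\mathbf H^0$ be its identity component. Set $\Gamma_0=\rho^{-1}(\mathbf H^0)$ and $S_0=S\cap\Gamma_0$. The Zariski closure of a semigroup of invertible matrices is a group. So $\rho(S)$ is dense in $\mathbf H$, and therefore $\rho(S_0)$ is dense in $\mathbf H^0$.

The group $\mathbf H^0$ is not solvable, so it has a non-trivial connected semisimple quotient $\mathbf G\subset\mathrm{SL}_{d_1}$. Let $\rho_1\colon\Gamma_0\to\mathbf G$ be the resulting representation. Its entries lie in a finitely generated field, and $\rho_1(S_0)$ is dense in $\mathbf G$.

Suppose that all the eigenvalues of all the elements of $\rho_1(S_0)$ are roots of unity. By the first lemma of Tits, the characteristic polynomial takes finitely many values on $\rho_1(S_0)$, hence on $\mathbf G$. As $\mathbf G$ is connected, it is unipotent, which is absurd. So for some $a\in S_0$, the matrix $\rho_1(a)$ has an eigenvalue of infinite order. By the second lemma, there is a local field $k$, containing the entries of $\rho_1$ and the eigenvalues of $\rho_1(a)$, in which this eigenvalue does not have modulus $1$. Since the determinant is $1$, the largest modulus of an eigenvalue is greater than $1$.

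Let $r$ be the number of eigenvalues of largest modulus, counted with multiplicity. In the exterior power $\Lambda^r\rho_1$, the element $a$ has a simple eigenvalue $\mu$, with $|\mu|>1$, whose modulus exceeds that of all the others. Let $(\pi,V)$ be the irreducible subquotient of this $k[\Gamma_0]$-module in which $\mu$ occurs. It is an algebraic representation of $\mathbf G$. As $\mathbf G$ has no non-trivial character, $m=\dim V\ge2$. Moreover,
\[
\mu^{-N}\pi(a)^N\longrightarrow v\otimes\xi
\]
for some $v\in V$ and $\xi\in V^*$ with $\xi(v)=1$.

For $(g_1,\dots,g_m,h_1,\dots,h_m)\in\mathbf G^{2m}$, set $v_i=\pi(g_i)v$ and $\xi_i=\xi\circ\pi(h_i)$. Consider the three conditions: the $v_i$ form a basis, the $\xi_i$ form a basis, and $\xi_j(v_i)\ne0$ for all $i,j$. Each is Zariski open. The first two can be satisfied because $V$ and $V^*$ are irreducible, and the third holds at the identity. Since $\mathbf G^{2m}$ is an irreducible variety in which the image of $S_0^{2m}$ is dense, all three hold for some $g_i,h_i\in S_0$.
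\end{proof}

\subsection{Escaping from hyperplanes}

Set $s_i=g_ia^Nh_i$ and $A_i=\mu^{-N}\pi(s_i)$, where $N$ is still to be chosen. For a word $w=i_1\cdots i_l$ in the alphabet $\{1,\dots,m\}$, write $A_w=A_{i_1}\cdots A_{i_l}$. Let $\theta=1-m^{-2}$.

\begin{lemma} \label{lem:escape}
If $N$ is large enough, then for every non-zero $Y\in\End(V)$ and every $n\geq 1$, the proportion of words $w$ of length $2n$ with $\tr(YA_w)=0$ is at most $\theta^n$.
\end{lemma}

\begin{proof}
Put $E_{ij}=v_i\otimes\xi_j$, and give $\End(V)$ the norm $\|Y\|=\max_{p,q}|\xi_p(Yv_q)|$. We have $E_{pp}YE_{qq}=\xi_p(Yv_q)E_{pq}$. So, by Lemma \ref{lem:rankone}, there are $\eps_N\to0$ such that, for all $Y$, $p$ and $q$,
\begin{equation} \label{eq:approx}
\|A_pYA_q-\xi_p(Yv_q)E_{pq}\|\le\eps_N\|Y\| .
\end{equation}

The numbers $\tr E_{ij}=\xi_j(v_i)$ and $\xi_p(E_{ij}v_q)=\xi_p(v_i)\xi_j(v_q)$ are all non-zero. So there are $\eta,\kappa>0$, independent of $N$, such that every $Y$ within $\eta$ of one of the $E_{ij}$ satisfies
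\[
\tr Y\ne0\qquad\text{and}\qquad|\xi_p(Yv_q)|\ge\kappa\|Y\|\quad\text{for all }p,q .
\]
Call an operator \emph{good} if it is a non-zero multiple of such a $Y$. Choose $N$ with $\eps_N\le\eta\min(\kappa,1)$. Dividing \eqref{eq:approx} by $\xi_p(Yv_q)$ gives two facts.
\begin{itemize}
\item If $Y$ is good, then $A_pYA_q$ is good for \emph{every} pair $(p,q)$.
\item If $Y\ne0$, then $A_pYA_q$ is good for \emph{at least one} pair $(p,q)$, namely one that realizes $\|Y\|$.
\end{itemize}

Now choose $w=i_1\cdots i_{2n}$ uniformly at random, and read it from both ends toward the middle. That is, set
\[
Y_0=Y,\qquad Y_l=A_{i_{2n+1-l}}\,Y_{l-1}\,A_{i_l}\quad(1\le l\le n).
\]
By cyclicity of the trace, $\tr(YA_w)=\tr Y_n$. No $Y_l$ vanishes, since the $A_i$ are invertible. At each step two new letters are drawn, so $Y_l$ is good with conditional probability at least $m^{-2}$. Once it is good, it stays good. Hence $Y_n$ is good, and so has non-zero trace, with probability at least $1-\theta^n$.
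\end{proof}

\subsection{Counting traces}

\begin{proof}[Proof of Theorem \ref{thm:linear}]
Fix $N$ as in Lemma \ref{lem:escape}. Let $D$ be the number of values taken by $\tr A_x$ as $x$ runs over the words of length $4n$. Choose three words $u,u',w$ of length $2n$, independently and uniformly, and let $P$ be the probability that
\[
\tr(A_uA_w)=\tr(A_{u'}A_w).
\]
For fixed $w$, the two sides are independent and identically distributed, and take at most $D$ values. By the Cauchy--Schwarz inequality, $P\ge1/D$.

On the other hand, fix $u'$. Since $\dim\End(V)\ge2$, there is $Y\ne0$ with $\tr(YA_{u'})=0$. So, by Lemma \ref{lem:escape}, $A_u=A_{u'}$ with probability at most $\theta^n$. When $A_u\ne A_{u'}$, the same lemma applied to $A_u-A_{u'}$ shows that the two traces agree for a proportion at most $\theta^n$ of the words $w$. Thus $P\le2\theta^n$, and
\[
D\ge\tfrac12\,\theta^{-n}.
\]

For a word $x=i_1\cdots i_{4n}$ we have $\tr\pi(s_{i_1}\cdots s_{i_{4n}})=\mu^{4nN}\tr A_x$. So the words of length $4n$ in the $s_i$ meet at least $D$ conjugacy classes of $\Gamma_0$. A conjugacy class of $\Gamma$ contains at most $[\Gamma:\Gamma_0]$ of these. The theorem follows, with $\lambda=1/\theta$.
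\end{proof}

\section{Conjugacy classes and acylindrical actions} \label{sec:hyp}

\subsection{Hyperbolic spaces}

Let $X$ be a geodesic hyperbolic space with base point $o$. We write $(x|y)$ for the Gromov product at $o$, and choose $\delta$ so that $(x|z)\ge\min\{(x|y),(y|z)\}-\delta$ for all $x,y,z$. Two loxodromic isometries are \emph{independent} if their pairs of fixed points at infinity are disjoint. An action is \emph{non-elementary} if it contains two independent loxodromic elements.

An action is \emph{acylindrical} if, for each $r$, there are $R$ and $N$ such that, whenever $d(x,y)\ge R$, at most $N$ elements move both $x$ and $y$ by at most $r$. In such an action, two loxodromic elements are either independent or have the same pair of fixed points \cite{Osin}.

We use the local-to-global principle and the stability of quasi-geodesics \cite[Chapter 3]{CDP} in the following form. For each $K\geq 0$ there are $L_0$, $r_0$ and $r\ge2r_0+2$, depending only on $K$ and $\delta$, with the properties below. Call a broken geodesic with vertices $(x_j)_{j\in\mathbb Z}$ \emph{admissible} if $d(x_j,x_{j+1})\ge L_0$ and the Gromov product of $x_{j-1}$ and $x_{j+1}$ at $x_j$ is at most $K$, for all $j$.
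\begin{enumerate}
\item[(H1)] Admissible paths are quasi-geodesics. Two of them with the same endpoints are at Hausdorff distance at most $r_0$.
\item[(H2)] Consider two rays in admissible paths, with the same endpoint at infinity and with origins $x,x'$ at distance at most $2r_0+2$. If $y$ and $y'$ lie on these rays and $d(x,y)=d(x',y')$, then $d(y,y')\le r$.
\end{enumerate}
In particular, if $(g^{-1}o|go)\le K$ and $d(o,go)\ge L_0$, then $g$ is loxodromic.

\subsection{Counting conjugates}

In this subsection, $\Gamma$ is any group and $Z$ is a central subgroup such that $\Gamma/Z$ has a non-elementary acylindrical action on $X$. We let $S$ be a subsemigroup that generates $\Gamma$ and contains a loxodromic element $a$.

\begin{lemma} \label{lem:three}
The semigroup $S$ contains three pairwise independent loxodromic elements.
\end{lemma}

\begin{proof}
Let $a^\pm$ be the fixed points of $a$. Since $S$ generates $\Gamma$ and the action is non-elementary, some $s\in S$ does not preserve $\{a^+,a^-\}$. Then $s^{-1}as$ and $a$ are independent, so $s^{-1}a^-\ne a^+$. The elements $b_n=a^ns$ therefore have $(b_n^{-1}o|b_no)$ bounded, and they are loxodromic for $n$ large.

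Suppose that $b_n$ and $b_{n'}$ have the same fixed points, with $n\ne n'$. Then $a^{n-n'}=b_nb_{n'}^{-1}$ fixes them, so they are $a^\pm$. Hence $s=a^{-n}b_n$ fixes $a^\pm$, a contradiction.
\end{proof}

\begin{proposition} \label{prop:count}
There are a finite set $F\subset S$ and $C>0$ with the following property. Let $T\ge1$, and let $\mathcal A\subset S$ be a finite set with $d(o,\gamma o)\le T$ for all $\gamma\in\mathcal A$. Then $F\mathcal AF$ meets at least $\sharp\mathcal A/(CT)$ conjugacy classes of $\Gamma$.
\end{proposition}

\begin{proof}
Let $b_1,b_2,b_3$ be given by Lemma \ref{lem:three}. There is $K$ such that $(b_i^no|b_j^no)\le K-\delta$ for all $i\ne j$ and all $n\in\mathbb Z$. This $K$ determines $L_0$, $r_0$ and $r$. Acylindricity then gives $R$ and $N$ for this $r$. Choose $n$ so that the elements $f_i=b_i^n$ satisfy $d(o,f_io)\ge\max(R,L_0+2K)$, and set $F=\{f_1,f_2,f_3\}$. For any $x\in X$, at most one index $i$ has $(x|f_io)>K$, and at most one has $(x|f_i^{-1}o)>K$.

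\vskip .05in
\noindent{\bf First step: straightening.}
Let $\gamma\in\mathcal A$. Choose $j$ with $(\gamma^{-1}o|f_jo)\le K$, and set $\gamma_1=\gamma f_j$. Then
\[
d(o,\gamma_1o)=d(\gamma^{-1}o,f_jo)\ge d(o,f_jo)-2K\ge L_0 .
\]
Since there are three indices, we can choose $i$ such that
\[
(f_i^{-1}o|\gamma_1o)\le K\qquad\text{and}\qquad(\gamma_1^{-1}o|f_io)\le K.
\]
Set $g=f_i\gamma_1$, and call $i$ the \emph{type} of $g$. These two inequalities say that the union $\sigma_g$ of the $\langle g\rangle$-translates of $[o,f_io]\cup[f_io,go]$ is admissible. So $g$ is loxodromic, and $\sigma_g$ joins its fixed points. Let $\mathcal B\subset F\mathcal AF$ be the set of elements obtained in this way, each with one choice of type and path. Then $\sharp\mathcal B\ge\sharp\mathcal A/9$.

\vskip .05in
\noindent{\bf Second step: bounding the number of conjugates.}
Fix $g'\in\mathcal B$. A fundamental segment of $\sigma_{g'}$ has length at most $C_1T$, for a constant $C_1$. Mark at most $C_1T+2$ points on it, so that every point of the segment is within $1$ of a marked point.

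Let $g\in\mathcal B$ satisfy $kgk^{-1}=g'$. The path $k\sigma_g$ has the same endpoints as $\sigma_{g'}$. By (H1), after multiplying $k$ on the left by a power of $g'$, the point $ko$ is within $r_0+1$ of a marked point.

Suppose that $g_1$ and $g_2$ are two such elements, with conjugators $k_1$ and $k_2$, and that they have the same type $i$ and the same marked point. Then $d(k_1o,k_2o)\le2r_0+2$. The points $k_1f_io$ and $k_2f_io$ lie on the forward rays of $k_1\sigma_{g_1}$ and $k_2\sigma_{g_2}$, both at distance $d(o,f_io)$ from the origin of their ray. These rays end at the attracting point of $g'$. So (H2) shows that $k_1^{-1}k_2$ moves both $o$ and $f_io$ by at most $r$.

By acylindricity, once $k_1$ is fixed, $k_2$ lies in one of $N$ cosets of $Z$. Since $Z$ is central, this coset determines $g_2=k_2^{-1}g'k_2$. Hence at most $3N(C_1T+2)$ elements of $\mathcal B$ are conjugate to $g'$, and the proposition follows.
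\end{proof}

\subsection{Finding a loxodromic orbit}

We now return to a transitive Anosov flow and its return semigroup $S$.

\begin{proposition} \label{prop:lox}
Suppose that a quotient of $\Gamma$ has a non-elementary action on $X$. Some periodic orbit acts loxodromically in each of the following cases:
\begin{enumerate}
\item the action of the quotient is metrically proper;
\item $X$ is a simplicial tree;
\item the flow has codimension one and is $\R$-covered.
\end{enumerate}
\end{proposition}

\begin{proof}
Assume that no periodic orbit is loxodromic. By (A1), no element of $S$ is loxodromic.

We first show that $S\cdot o$ is bounded. Otherwise, take $\gamma_n\in S$ with $d(o,\gamma_no)\to\infty$, and fix $s\in S\cup\{1\}$. If $(\gamma_n^{-1}o|s\gamma_no)$ were bounded along a subsequence, then so would be $((s\gamma_n)^{-1}o|s\gamma_no)$, and some $s\gamma_n\in S$ would be loxodromic. So these products tend to infinity. Comparing $s$ with $1$, we get $(\gamma_no|s\gamma_no)\to\infty$ for all $s\in S$.

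The elements $g$ with $(\gamma_no|g\gamma_no)\to\infty$ form a subgroup, by hyperbolicity. By Lemma \ref{lem:generate}, this subgroup is $\Gamma$. Among two independent loxodromic elements there is one, say $g$, such that a subsequence of $\gamma_no$ has bounded Gromov product with both $g^+$ and $g^-$. A fixed large power $g^l$ sends this subsequence into a small neighborhood of $g^+$. Then $(\gamma_no|g^l\gamma_no)$ is bounded along it, a contradiction. So $S\cdot o$ is bounded.

In case (1), the image of $S$ is now a finite subsemigroup of a group, hence a finite subgroup. This contradicts Lemma \ref{lem:generate}.

In case (2), subdivide the tree so that there are no inversions, and choose finitely many $s_i\in S$ that generate $\Gamma$. All the $s_i$ and $s_is_j$ are elliptic. So $\Gamma$ fixes a vertex \cite[I.6.5]{Serre}, which is again a contradiction.

For case (3), define $\Phi\colon\M\to X$ by $\Phi(z)=\gamma o$, where $\gamma p_0$ is a point of $\Gamma p_0$ nearest to $z$. This map is coarsely Lipschitz, and equivariant up to a bounded error. By specification, every orbit segment in $\M$ has its endpoints at uniformly bounded distance from points $\gamma p_0$ and $\gamma sp_0$, with $\gamma\in\Gamma$ and $s\in S$. So the orbits of $\tilde\phi^t$ have uniformly bounded images under $\Phi$. Two orbits in a weak stable leaf are forward asymptotic, so the weak stable leaves also have uniformly bounded images. A compact interval of the leaf space $\R$ is covered by the projections of finitely many balls of $\M$. Hence the union of its leaves has bounded image as well.

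Let $g$ be loxodromic. It fixes no leaf, since leaves have bounded image. Replacing $g$ by its inverse if necessary, we have $gx>x$ for all $x\in\R$. Then $[0,+\infty)=\bigcup_{n\ge0}g^n[0,g(0)]$. So the image under $\Phi$ of the leaves in $[0,+\infty)$ is at finite Hausdorff distance from $\{g^no\}_{n\ge0}$. This image does not depend on $g$. Thus any two loxodromic elements share a fixed point, and the action is elementary, a contradiction.
\end{proof}

\section{Consequences for counting orbits} \label{sec:consequences}

When a periodic orbit is assumed to act loxodromically, we choose $p_0$ on one of its lifts. A power of the corresponding element of $\Gamma$ is then a return, so $S$ contains a loxodromic element.

\subsection{Exponential growth}

\begin{proof}[Proof of Theorem \ref{thm:general}]
In the first case, Lemma \ref{lem:generate} allows us to apply Theorem \ref{thm:linear} to the return semigroup. Choose $\tau$ so that all the $s_i$ lie in $S(\tau)$. Then $N(4n\tau)\ge c\lambda^n$ for all $n$. Since $N(t)$ is non-decreasing, the first inequality of \eqref{eq:N} gives the result.

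In the second case, let $G$ be the given quotient. We work with the image of $S$ in $G$, and with $Z$ trivial. By Lemma \ref{lem:three}, this image contains two independent loxodromic elements, and large powers of them generate a free group. Let $\mathcal A$ be the set of the $2^n$ positive words of length $n$ in these powers. By Proposition \ref{prop:count}, there is $C$ such that the image of $S(Cn)$ meets at least $2^n/(Cn)$ conjugacy classes of $G$. So $N(Cn)\ge2^n/(Cn)$, and we conclude as before.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:PT}]
The flow is transitive by (A3). If $\Gamma$ is not virtually solvable, then Theorem \ref{thm:general} applies to a faithful representation.

Otherwise, by (A4), the lift of the flow to some finite cover $\widehat M$ is orbit equivalent to the suspension of a hyperbolic toral automorphism. Distinct periodic orbits of such a suspension are not freely homotopic. So the orbits of period at most $t$ in $\widehat M$ represent exponentially many conjugacy classes of $\pi_1(\widehat M)$. A conjugacy class of $\Gamma$ contains at most $[\Gamma:\pi_1(\widehat M)]$ of these. Each of these orbits covers an orbit of $\Per(t)$ at most $O(t)$ times. Hence $\Conj(t)$ grows exponentially.
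\end{proof}

\subsection{The exact order of growth}

The codimension one hypothesis enters Theorem \ref{thm:sharp} through the following lemma, which says that the return semigroup sees all of the entropy.

\begin{lemma} \label{lem:entropy}
For a transitive codimension one Anosov flow, there is $c>0$ such that $\sharp S(t+1)\ge ce^{ht}$ for $t$ large.
\end{lemma}

\begin{proof}
Let $D\subset B$ be an open disc transverse to the flow. Take it small enough that it meets each orbit of $\tilde\phi^t$ at most once, and that the weak stable leaf of any of its points meets the weak unstable leaf of any other. Let $\bar D$ be its projection to $M$.

A thin open flow box over $\bar D$ has positive $\mu_{BM}$-measure. So, by (A2), at least half of the orbits of $\Per(t)$ have period at least $t/2$ and spend a definite fraction of their time in this box. Each of these orbits crosses $\bar D$ at least $c_1t$ times, for some $c_1>0$. Hence there are at least $ce^{ht}$ points $p\in D$ that project to a periodic point of period $\ell(p)\in[t/2,t]$.

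For such a point, define $\gamma_p\in\Gamma$ by $\tilde\phi^{\ell(p)}(p)=\gamma_pp$. It is a return, it belongs to $S(t+1)$, and it is non-trivial by (A3). It is enough to show that $p\mapsto\gamma_p$ is injective.

Suppose that $\gamma_p=\gamma_q=\gamma$. The weak stable leaf of $p$ and the weak unstable leaf of $q$ are both $\gamma$-invariant. By (A3) they meet in a single orbit $O$. This orbit is then $\gamma$-invariant, so it projects to a closed orbit and is a closed subset of $\M$. The points $\gamma^np$, $n\ge0$, go forward along the orbit of $p$, so $d(\gamma^np,O)\to0$. But this distance equals $d(p,O)$ for all $n$, so $p\in O$. The same argument with $\gamma^{-n}q$ gives $q\in O$. As $O$ meets $D$ at most once, $p=q$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
The upper bound follows from $\sharp\Conj(t)\le\sharp\Per(t)$ and (A2).

For the lower bound, apply Proposition \ref{prop:count} to $\mathcal A=S(t+1)$. The elements of this set have word length $O(t)$, so we can take $T=O(t)$. There is a constant $\tau$ such that $F\mathcal AF\subset S(t+\tau)$. By Lemma \ref{lem:entropy}, we get
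\[
N(t+\tau)\ \ge\ c'\,\frac{e^{ht}}{t}
\]
for some $c'>0$ and all large $t$. In the second inequality of \eqref{eq:N}, the term $Ct\,\sharp\Per(t/2)$ is $O(e^{ht/2})$. This proves the lower bound.

Now let $u$ be a continuous function on $M$ and let $\eta>0$. The orbits $\alpha_c$, for $c\in\Conj(t)$, are distinct elements of $\Per(t)$. By (A2), there is $h'<h$ such that only $O(e^{h't})$ of them satisfy
\[
\left|\int u\,d\delta_{\alpha_c}-\int u\,d\mu_{BM}\right|>\eta .
\]
By the lower bound, these orbits form a proportion of $\Conj(t)$ that tends to zero. Since $u$ and $\eta$ are arbitrary, the averages of the $\delta_{\alpha_c}$ converge to $\mu_{BM}$.

Finally, the last assertion of the theorem is Proposition \ref{prop:lox}.
\end{proof}

\end{document}
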